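\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\dt}{\frac{\partial}{\partial t}}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\nm}[1]{\left\| #1 \right\|}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[$L^2$ flow and collapse along tori]{Collapse along tori in the $L^2$ curvature flow on three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a torus bundle over the circle, the gradient flow of the $L^2$ norm of curvature exists for all time from every fiberwise invariant metric, and satisfies a universal bound $\brs{\Rm}\leq Ct^{-1/2}$. This settles the case of Streets' long time existence conjecture that was left open in his work on warped products. The proof rests on a new monotone quantity which is insensitive to collapse. It also shows that a finite time singularity on an arbitrary closed three-manifold can only collapse to a two-dimensional space or to a ray.
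\end{abstract}


\maketitle

\section{Introduction}

This paper concerns the gradient flow of the $L^2$ curvature energy in dimension three. We begin with notation. For a closed Riemannian manifold $(M,g)$ with curvature tensor $\Rm$, put
\begin{align*}
\FF(g)=\int_M \brs{\Rm}^2 dV.
\end{align*}
The \emph{$L^2$ flow} is the fourth order equation
\begin{align} \label{flow}
\dt g=-\frac12\grad\FF,\qquad g(0)=g_0,
\end{align}
where the factor $\frac12$ is a convenient choice of time scale. Streets proved short time existence in \cite{S1}, and solutions are unique (see also \cite{Kot}). In \cite{S3} he obtained smoothing estimates and showed that the curvature blows up at any finite singular time. Related flows are treated in \cite{Bour}.

On surfaces, Streets \cite{S2} showed that every solution exists for all time. In \cite{S4} he conjectured the same in dimension three, where scaling forces any finite time singularity to be collapsed. He verified the conjecture for $SO(3)$-invariant metrics on $S^3$, and for warped products $ds^2+\psi^2g_\Sigma$ on $S^1\times\Sigma$, where $g_\Sigma$ has constant curvature and $\chi(\Sigma)\neq0$. In the latter case a small fiber has large curvature, so the fibers cannot collapse. Tori can collapse with bounded curvature, and for this reason the case $\chi(\Sigma)=0$ was left open; see the remark following \cite[Theorem 1.1]{S4}.

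We settle that case, in a larger class of metrics. Given $B\in GL(2,\Z)$, let $M_B$ be the quotient of $\R\times T^2$ by $(x,\theta)\mapsto(x+1,B\theta)$. We call a metric on $M_B$ \emph{fiberwise invariant} if its lift to $\R\times T^2$ is invariant under the translations of $T^2$. This class contains the warped products on $T^3$ and the standard flat, Nil and Sol metrics on torus bundles. The Ricci flow of such metrics was studied by Hamilton \cite{Ham} and by Lott and Sesum \cite{LS}.

\begin{thm} \label{existence}
Let $g_0$ be a fiberwise invariant metric on $M_B$. The solution to (\ref{flow}) exists for all time, and there is a universal constant $C$ such that
\begin{align*}
\sup_{M_B}\brs{\Rm}_{g(t)}\leq\frac{C}{\sqrt t}\qquad\mbox{for all } t>0.
\end{align*}
\end{thm}

\noindent The constant depends neither on $B$ nor on $g_0$, and the rate $t^{-1/2}$ is attained by the homogeneous Sol solutions. The volume normalized flow of \cite{S4} also exists for all time. Indeed, $\frac{d}{dt}\Vol$ is a positive multiple of $\FF$ and $\FF\Vol^{1/3}$ is nonincreasing. So $\Vol^{4/3}$ grows at most linearly, and the normalized time $\int\Vol^{-4/3}dt$ is unbounded.

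The estimate behind Theorem \ref{existence} is local, and it has a consequence for flows with no symmetry at all.

\begin{thm} \label{singularities}
Let $g(t)$ solve (\ref{flow}) on a closed connected three-manifold $M$, with maximal existence time $T<\infty$. Let $x_i\in M$ and $t_i\to T$ satisfy
\begin{align*}
\lambda_i:=\brs{\Rm}(x_i,t_i)=\sup_{M\times[0,t_i]}\brs{\Rm}\to\infty.
\end{align*}
Then every pointed Gromov--Hausdorff limit of $(M,\lambda_ig(t_i),x_i)$ is either a noncompact two-dimensional space or a ray.
\end{thm}

\noindent We do not exclude these two remaining possibilities, so the conjecture for arbitrary metrics is not proved here.

To describe the main tool, let $S$ be the shape operator of the fibers of a fiberwise invariant metric, and let $ds$ be arclength on the base circle. Set
\begin{align*}
L=\int ds,\qquad J=\frac18\int\left[(\tr S)^2+2\brs{S}^2\right]ds.
\end{align*}
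Unlike $\FF$, the integral $J$ is not weighted by the area of the fibers. We will show that it is nonincreasing along (\ref{flow}). The product $LJ$ is unchanged if we rescale either the whole metric or the fibers alone, and when it is small the flow converges.

\begin{thm} \label{convergence}
There is a universal $\epsilon>0$ with the following property. If $g_0$ is a fiberwise invariant metric on $T^3$ with $L(g_0)J(g_0)\leq\epsilon$, then the solution to (\ref{flow}) converges exponentially in $C^\infty$ to a flat metric.
\end{thm}

\noindent By comparison, the low energy theorem of \cite{S4} needs no symmetry, but its threshold depends on a lower volume bound.

In \cite{S2} an exact formula for the dissipation of $\FF$ is used to control the growth of the area of a ball, which prevents concentration. In the proof of Theorem \ref{convergence} we treat the length $L$ in the same way. The dissipation of $\FF$ is of no use for this, since it tends to zero with the size of the fibers, and we replace it by the dissipation of $J$. Finding dissipated first order integrals by systematic integration by parts is a known technique for scalar equations of thin film type; see Laugesen \cite{Laug} and J\"ungel--Matthes \cite{JM}. Cutoff functions built from the evolving distance are familiar from Perelman's work \cite{Per}. What is new is the monotonicity of $J$ for the system (\ref{flow}), and the resulting local estimate.

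\section{Proof of Theorem \ref{existence}}

Throughout, $c$ and $C$ denote positive universal constants. We first reduce (\ref{flow}) to a system in one space variable.

The flow preserves fiberwise invariance. To see this, fix $n$ and choose $k\geq1$ with $B^k\equiv I$ modulo $n$. Translations by points of order dividing $n$ act isometrically on the closed $k$-fold cover $M_{B^k}$, and by uniqueness they remain isometries. As $n$ varies these points are dense in $T^2$.

On the universal cover, choose coordinates in which the lines $\theta=\mbox{const}$ are orthogonal to the fibers. Then
\begin{align} \label{ansatz}
g=\phi(x)^2dx^2+e^{2y(x)}G_{ij}(x)\,d\theta^id\theta^j\quad\mbox{on }\R\times\R^2,\qquad \det G=1.
\end{align}
The map $\theta\mapsto-\theta$ is an isometry of any such metric. Hence $\grad\FF$ has no mixed components, and the form (\ref{ansatz}) persists along the flow.

We regard $G$ as a curve in $\HH=SL(2,\R)/SO(2)$, with the metric $\frac18\tr(G^{-1}dG)^2$ of curvature $-4$. Let $ds=\phi\,dx$. A prime denotes differentiation in $s$, taken covariantly for vector fields along $G$. Define
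\begin{align*}
p=y',\qquad z=G'\in T\HH,\qquad X=(p,z),\qquad q=p^2+3\brs{z}^2.
\end{align*}
The shape operator is $S=pI+\frac12G^{-1}G'$, and its eigenvalues are $p\pm\brs{z}$. In particular
\begin{align*}
J=\int j\,ds,\qquad\mbox{where}\quad j=p^2+\tfrac12\brs{z}^2.
\end{align*}
The radial curvature operator is $-(S'+S^2)$, the planes tangent to the fibers have curvature $-\det S$, and the mixed components vanish. Thus
\begin{align} \label{curvature}
\tfrac18\brs{\Rm}^2=\left(p'+p^2+\brs{z}^2\right)^2+\brs{z'+2pz}^2+\tfrac12\left(p^2-\brs{z}^2\right)^2.
\end{align}
For a family of metrics (\ref{ansatz}) we write
\begin{align*}
\partial_t\,ds=\sigma\,ds,\qquad \partial_ty=\alpha,\qquad\partial_tG=\beta\in T\HH.
\end{align*}

\begin{lemma} \label{equations}
A family of metrics (\ref{ansatz}) solving (\ref{flow}) satisfies
\begin{align*}
\sigma&=\brs{X'}^2+\tfrac12q^2-2X\cdot X''-4p\,X\cdot X',\\
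\alpha&=-\Lambda-P'-2pP,\\
\beta&=-Q'-2pQ+4\left(\brs{z}^2z'-(z\cdot z')z\right),
\end{align*}
where
\begin{align*}
\Lambda=\brs{X'}^2+\tfrac16q^2,\qquad P=p''+2pp'-\tfrac13pq,\qquad Q=z''+2pz'-qz.
\end{align*}
\begin{proof}
Since $\grad\FF$ is a local expression with the symmetries of $g$, we can compute it on $\R\times T^2$ using variations of the form (\ref{ansatz}) with compact support in $x$. The volume element is $e^{2y}ds\,d\theta$. Expanding (\ref{curvature}) gives
\begin{align*}
\tfrac18\brs{\Rm}^2e^{2y}=\Lambda e^{2y}+\left(\tfrac23pq\,e^{2y}\right)',
\end{align*}
so $\FF$ has the same first variation as $8\int\Lambda e^{2y}ds$.

For an arbitrary variation $(\sigma,\alpha,\beta)$ we have
\begin{gather} \label{variation}
\begin{split}
D_tX&=(\alpha',\beta')-\sigma X,\\
D_tX'&=(D_tX)'-\sigma X'-4\left(0,\ \brs{z}^2\beta-(z\cdot\beta)z\right),
\end{split}
\end{gather}
where the last term is the curvature of $\HH$. The variation of $\int\Lambda e^{2y}ds$ is therefore the integral against $e^{2y}ds$ of
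\begin{multline*}
(\sigma+2\alpha)\Lambda+2p'\alpha''+2z'\cdot\beta''-2X'\cdot(\sigma X)'-2\sigma\brs{X'}^2\\
-8\beta\cdot\left(\brs{z}^2z'-(z\cdot z')z\right)+\tfrac23q\left(p\alpha'+3z\cdot\beta'-\sigma q\right).
\end{multline*}
The adjoint of $\partial_s$ for this measure is $-\partial_s-2p$. After integration by parts the integrand becomes
\begin{multline*}
\sigma\left(2X\cdot X''+4p\,X\cdot X'-\brs{X'}^2-\tfrac12q^2\right)+2\alpha\left(\Lambda+P'+2pP\right)\\
+2\beta\cdot\left(Q'+2pQ-4\brs{z}^2z'+4(z\cdot z')z\right).
\end{multline*}
As $\brs{\partial_tg}^2=4\sigma^2+8\alpha^2+8\brs{\beta}^2$, the stated formulas describe $-\frac12\grad\FF$.
\end{proof}
\end{lemma}

The next lemma is the heart of the paper. Give the $k$th derivative of $X$ the weight $k+1$, and put
\begin{align*}
\NN=\brs{X}+\brs{X'}^{1/2}+\brs{X''}^{1/3}.
\end{align*}
The symbol $\Xi_k$ will denote a universal polynomial of weight $k$ in $X,X',X''$, so that $\brs{\Xi_k}\leq C\NN^k$.

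\begin{lemma} \label{monotone}
A solution to (\ref{flow}) of the form (\ref{ansatz}) satisfies
\begin{align*}
\partial_t(j\,ds)=\left(-\Theta+\Xi_5'+\Xi_4''\right)ds,\qquad\mbox{where}\quad\Theta\geq c\left(\brs{X''}^2+\brs{X}^6\right).
\end{align*}
In particular, on $M_B$ we have $\frac{d}{dt}J=-\int\Theta\,ds\leq0$.
\begin{proof}
Write $\simeq$ for equality up to a term of the form $\Xi_5'+\Xi_4''$. By (\ref{variation}),
\begin{align*}
\partial_t(j\,ds)=-\Psi\,ds,\qquad\mbox{where}\quad\Psi=-2p\alpha'-z\cdot\beta'+\sigma j.
\end{align*}
The only terms of $2p\alpha+z\cdot\beta$ that involve $X'''$ are
\begin{align*}
-2pp'''-z\cdot z'''=-\left(2pp''+z\cdot z''\right)'+2p'p''+z'\cdot z''.
\end{align*}
Hence $\Psi\simeq2p'\alpha+z'\cdot\beta+\sigma j$. All later integrations by parts discard terms of the form $\Xi_5'$. Abbreviate
\begin{align*}
A=p'',\qquad Y=pp',\qquad Z=p^3,\qquad V=z\cdot z',\qquad W=p\brs{z}^2.
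\end{align*}
We will repeatedly use the relations
\begin{align} \label{null1}
YZ\simeq0,\qquad 2ZV\simeq-3YW,\qquad 4VW\simeq-p'\brs{z}^4.
\end{align}
They come from differentiating $p^5$, $p^3\brs{z}^2$ and $p\brs{z}^4$.

We compute the three terms of $\Psi$ with Lemma \ref{equations}. The first is
\begin{align*}
p'\alpha&\simeq(p''-2pp')P-p'\Lambda\\
&=A^2-4Y^2-\tfrac13pq(A-2Y)-p'\brs{X'}^2-\tfrac16p'q^2\\
&\simeq A^2-p'\brs{X'}^2-3Y^2+p'^2\brs{z}^2+2YV+YW-\tfrac32p'\brs{z}^4.
\end{align*}
For the second, write $\brs{z\wedge z'}^2=\brs{z}^2\brs{z'}^2-V^2$. Then
\begin{align*}
z'\cdot\beta&\simeq(z''-2pz')\cdot Q+4\brs{z\wedge z'}^2\\
&=\brs{z''}^2-4p^2\brs{z'}^2-q\,z\cdot z''+2pqV+4\brs{z\wedge z'}^2\\
&\simeq\brs{z''}^2-3p^2\brs{z'}^2+2YV+9V^2+7\brs{z\wedge z'}^2-3YW-\tfrac32p'\brs{z}^4.
\end{align*}
For the third, note that $X\cdot X'=Y+V$ and $j'=2Y+V$. Then
\begin{align*}
\sigma j&\simeq3j\brs{X'}^2+(2j'-4pj)(Y+V)+\tfrac12jq^2\\
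&\simeq7Y^2+3p^2\brs{z'}^2+\tfrac32p'^2\brs{z}^2+6YV+\tfrac72V^2+\tfrac32\brs{z\wedge z'}^2\\
&\qquad+4YW+\tfrac12p'\brs{z}^4+\tfrac12jq^2.
\end{align*}
In the sum the terms $p^2\brs{z'}^2$ cancel. Expanding $\frac12jq^2$, we obtain
\begin{gather} \label{Psi}
\begin{split}
\Psi\simeq{}&2A^2+\brs{z''}^2-2p'^3-2p'\brs{z'}^2+Y^2+\tfrac72p'^2\brs{z}^2+12YV+\tfrac{25}2V^2\\
&+\tfrac{17}2\brs{z\wedge z'}^2+3YW-4p'\brs{z}^4+\tfrac12Z^2+\tfrac{13}4p^4\brs{z}^2+6W^2+\tfrac94\brs{z}^6.
\end{split}
\end{gather}

It remains to turn (\ref{Psi}) into a sum of squares. Differentiating $pp'^2$ and $p'V$ gives
\begin{align*}
-p'^3\simeq2AY,\qquad-p'\brs{z'}^2\simeq AV+p'z\cdot z''.
\end{align*}
We substitute these into (\ref{Psi}) and add the expression
\begin{align*}
\left(AZ+3Y^2\right)+YZ-\left(AW+p'^2\brs{z}^2+2YV\right)+2\left(p'\brs{z}^4+4VW\right),
\end{align*}
which is the derivative of $p^3p'+\frac15p^5-pp'\brs{z}^2+2p\brs{z}^4$. The result is
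\begin{align*}
\Psi\simeq\Theta:=\Theta_1+\Theta_2+\tfrac{17}2\brs{z\wedge z'}^2+\tfrac{13}4p^4\brs{z}^2,
\end{align*}
where
\begin{align*}
\Theta_1={}&2A^2+4AY+4Y^2+AZ+YZ+\tfrac12Z^2+2AV+10YV+\tfrac{25}2V^2\\
&-AW+3YW+8VW+6W^2\\
={}&\tfrac12(Z+A+Y)^2+\tfrac32\left(A+Y+\tfrac23V-\tfrac13W\right)^2+2(Y+2V+W)^2\\
&+\tfrac{23}6V^2+\tfrac23VW+\tfrac{23}6W^2
\end{align*}
and
\begin{align*}
\Theta_2&=\brs{z''}^2+2p'z\cdot z''+\tfrac52p'^2\brs{z}^2-2p'\brs{z}^4+\tfrac94\brs{z}^6\\
&=\brs{z''+p'z}^2+\tfrac32\brs{p'z-\tfrac23\brs{z}^2z}^2+\tfrac{19}{12}\brs{z}^6.
\end{align*}
Thus $\Theta_1$ is a positive definite quadratic form in $(A,Y,Z,V,W)$, and $\Theta_2$ is one in $(z'',p'z,\brs{z}^2z)$. This gives the lower bound for $\Theta$.
\end{proof}
\end{lemma}

To localize Lemma \ref{monotone} we need to know how the length of an interval in the space of fibers evolves. By Lemma \ref{equations},
\begin{gather} \label{stretch}
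\begin{split}
\sigma=\Xi_3'+\sigma_+,\qquad\mbox{where}\quad\Xi_3&=-2X\cdot X'-\tfrac43p^3-2p\brs{z}^2,\\
\sigma_+&=3\brs{X'}^2+2p'\brs{z}^2+\tfrac12q^2.
\end{split}
\end{gather}
Since $2p'\brs{z}^2\geq-p'^2-\brs{z}^4$ and $q^2\geq9\brs{z}^4$, we have $\sigma_+\geq0$. So an interval can shrink only through the boundary term $\Xi_3$, and this term will be absorbed by the dissipation $\Theta$.

We also record a consequence of Riccati comparison. Suppose that a metric (\ref{ansatz}) is complete and has $\brs{\Rm}\leq K$. Then $S$ is defined for all $s\in\R$ and $\brs{S'+S^2}\leq K$, whence
\begin{align} \label{riccati}
\brs{X}^2+\brs{X'}\leq CK.
\end{align}
By differentiating $S'+S^2$ we see that bounds on $\Rm,\dots,\nabla^k\Rm$ give bounds on the first $k+1$ derivatives of $X$.

\begin{prop} \label{local}
Let $g(t)$, $t\in[0,t_0]$, be a complete solution to (\ref{flow}) of the form (\ref{ansatz}), whose curvature and its covariant derivatives are bounded. Let $I\subset\R$ be any interval of length $2t_0^{1/4}$ with respect to $g(t_0)$. Then at time $t_0$,
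\begin{align*}
\int_I\brs{X}^2ds\leq Ct_0^{-1/4}.
\end{align*}
The constant $C$ is universal. In particular it is independent of the curvature bounds.
\begin{proof}
By scaling we may take $t_0=1$. Let $x_0(t)$ be the path which moves with velocity $-\Xi_3\,\partial_s$ and is at the midpoint of $I$ at time $1$. It exists on $[0,1]$, because $\Xi_3$ is bounded by (\ref{riccati}) and the metrics are uniformly equivalent. Let $d(x,t)$ be the signed distance from $x_0(t)$ to $x$. By (\ref{stretch}) and the choice of $x_0$,
\begin{align*}
\partial_td(x,t)=\Xi_3(x,t)+\int_{x_0(t)}^x\sigma_+\,ds.
\end{align*}
Fix a smooth even function $\eta\geq0$ which equals $1$ on $[-1,1]$, vanishes outside $[-2,2]$, and is nonincreasing on $[0,\infty)$. From now on write $\eta$ for $\eta(d)$, and let $\chi=\eta^6$. The integral of $\sigma_+$ has the sign of $d$, while $\chi'$ has the opposite sign. Therefore
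\begin{align*}
\partial_t\chi\leq\brs{\chi'}\brs{\Xi_3}\leq C\eta^5\NN^3.
\end{align*}
Set $f(t)=\int\chi j\,ds$. Lemma \ref{monotone} now gives
\begin{align} \label{local1}
\frac{d}{dt}f\leq-\int\chi\Theta\,ds+C\int\left(\eta^5\NN^5+\eta^4\NN^4\right)ds.
\end{align}

Next, integration by parts yields
\begin{align*}
\int\eta^6\brs{X'}^3ds&=-\int X\cdot\left(\eta^6\brs{X'}X'\right)'ds\\
&\leq2\int\eta^6\brs{X}\brs{X'}\brs{X''}ds+C\int\eta^5\brs{X}\brs{X'}^2ds.
\end{align*}
The support of $\eta$ has length at most $4$. By Young's inequality, the right side is at most
\begin{align*}
\frac12\int\eta^6\brs{X'}^3ds+C\int\eta^6\left(\brs{X''}^2+\brs{X}^6\right)ds+C.
\end{align*}
It follows that $\int\chi\NN^6ds\leq C\int\chi\Theta\,ds+C$. Inserting this in (\ref{local1}), and using the inequalities of Young and H\"older, we find
\begin{align*}
\frac{d}{dt}f\leq-c\int\chi\NN^6ds+C\leq-cf^3+C.
\end{align*}
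For a large universal $C_1$, the function $C_1(1+t^{-1/2})$ is a supersolution of this inequality, and it is infinite at $t=0$. Hence $f(1)\leq2C_1$, whatever the value of $f(0)$. The claim follows, as $\brs{X}^2\leq2j$.
\end{proof}
\end{prop}

We will use the following two results of Streets.

\begin{thm} \label{smoothing} (\cite{S3} Theorem 1.3 and Corollary 1.9).
Let $g(t)$ solve (\ref{flow}) on a closed three-manifold. If $\brs{\Rm}\leq K$ on $[0,t]$, then at time $t$
\begin{align*}
\brs{\nabla^m\Rm}\leq C_m\left(K+t^{-1/2}\right)^{1+m/2},
\end{align*}
where $C_m$ depends only on $m$. If the maximal existence time $T$ is finite, then $\brs{\Rm}$ is unbounded on $[0,T)$.
\end{thm}

\noindent With these in hand we prove Theorem \ref{existence}.

\begin{proof}
Let $[0,T)$ be the maximal interval of existence, and fix $T'<T$. Suppose that $\sqrt t\,\brs{\Rm}$ attains its maximum over $M_B\times[0,T']$ at $(x_0,t_0)$. We may assume that this maximum is positive, and rescale so that $\brs{\Rm}(x_0,t_0)=1$. The maximum is then $\sqrt{t_0}$, so we must bound $t_0$ by a universal constant. We may assume $t_0\geq1$.

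On $[t_0/4,t_0]$ we have $\brs{\Rm}\leq2$. Theorem \ref{smoothing} gives $\brs{\nabla\Rm}\leq C$ at time $t_0$, and hence $\brs{X''}\leq C$. Pass to the universal cover, and let $I_0$ be the interval of length $2$ centered at the fiber through $x_0$. By Proposition \ref{local},
\begin{align*}
\int_{I_0}\brs{X}^2ds\leq Ct_0^{-1/4}.
\end{align*}
Interpolation in a parallel frame now shows that, for each $\delta>0$,
\begin{align*}
\sup_{I_0}\left(\brs{X}+\brs{X'}\right)\leq C\delta+C(\delta)\,t_0^{-1/8}.
\end{align*}
On the other hand, (\ref{curvature}) gives $1\leq C(\brs{X'}+\brs{X}^2)$ at $x_0$. Fixing $\delta$ small, we conclude that $t_0\leq C$.

Since $T'$ was arbitrary, $\brs{\Rm}\leq Ct^{-1/2}$ on $(0,T)$. Theorem \ref{smoothing} then shows that $T=\infty$.
\end{proof}

\section{Proof of Theorem \ref{singularities}}

\begin{proof}
Consider the solutions $g_i(t)=\lambda_ig(t_i+\lambda_i^{-2}t)$ on $[-\lambda_i^2t_i,0]$. They have $\brs{\Rm}\leq1$, with equality at $(x_i,0)$. By Theorem \ref{smoothing}, all derivatives of their curvatures are uniformly bounded on $[-\frac12\lambda_i^2t_i,0]$. Let $E$ be a pointed limit of $(M,g_i(0),x_i)$. It is an Alexandrov space of dimension at most three.

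As observed in \cite{S4}, the dimension cannot be three. If it were, a ball around $x_i$ would carry a definite amount of energy, whereas $\FF(g_i(0))\leq\lambda_i^{-1/2}\FF(g_0)\to0$. Moreover, volume is nondecreasing along (\ref{flow}), so $\Vol(g_i(0))\to\infty$. By volume comparison the diameters tend to infinity, and $E$ is noncompact. Thus $E$ is two-dimensional, a ray, or a line. We assume that it is a line and derive a contradiction.

We apply the structure theory for collapse with bounded curvature over a manifold, due to Fukaya and Cheeger--Fukaya--Gromov (\cite{CFG} Theorems 1.3 and 2.6). It provides $D_i\to\infty$ and open sets $U_i\supset B_{g_i(0)}(x_i,D_i)$ which fiber over intervals. The fibers are tori or Klein bottles whose diameters tend to zero. The universal covers $\widetilde U_i$ have injectivity radius bounded below at lifts of $x_i$. Let $\Gamma_i\cong\Z^2$ be a subgroup of $\pi_1(U_i)$ of index at most two. Then $\widetilde U_i/\Gamma_i$ also converges to a line.

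Lift the flows to $\widetilde U_i$. By the derivative bounds, a subsequence converges smoothly to a complete solution $(N,g_\infty(t))$, $t\in(-\infty,0]$. Its curvature and all derivatives of its curvature are bounded, and $\brs{\Rm}=1$ at the base point at time zero. After passing to a further subsequence, the groups $\Gamma_i$ converge to a closed abelian group $\Gamma$, which acts isometrically for every $g_\infty(t)$ and has $N/\Gamma=\R$. (This is the usual construction of collapsed limits of flows; compare \cite{Lott}.)

The quotient has no boundary, so every orbit is a principal orbit of dimension two. Suppose that an element of the identity component $\Gamma^0$ fixes a point. As $\Gamma$ is abelian, it fixes the orbit of that point pointwise. It also fixes the normal direction, so it is the identity. Hence $\Gamma^0$ is a two-dimensional abelian group acting freely, and on the universal cover of $N$ the solution has the form (\ref{ansatz}).

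Now apply Proposition \ref{local} on $[-t_0,0]$ and let $t_0\to\infty$. We find that $X\equiv0$ at time zero. By (\ref{curvature}), $g_\infty(0)$ is flat, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{convergence}}

\begin{proof}
Here $B=I$, so $y$ and $G$ are periodic. Let $\nm{\cdot}$ denote the $L^2(ds)$ norm over the base circle. We first claim that
\begin{align} \label{poincare}
\nm{X}\leq L\nm{X'}.
\end{align}
For $p$ this is the Poincar\'e inequality, since $p=y'$ has mean zero. For $z$, let $\rho$ be the distance in $\HH$ from a point of the closed curve $G$. Along the curve we have $\rho\leq L^{1/2}\nm{z}$. The Hessian of $\frac12\rho^2$ is at least the metric of $\HH$, and therefore
\begin{align*}
0=\int\left(\tfrac12\rho^2\right)''ds\geq\nm{z}^2-\int\rho\brs{z'}ds\geq\nm{z}^2-L\nm{z}\nm{z'}.
\end{align*}
This proves (\ref{poincare}).

Since $\nm{X'}^2\leq\nm{X}\nm{X''}$, it follows that $\nm{X}\leq L^2\nm{X''}$. Writing $\mathcal D=-\frac{d}{dt}J=\int\Theta\,ds$, we conclude from Lemma \ref{monotone} that
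\begin{align} \label{decay}
J\leq\nm{X}^2\leq CL^4\mathcal D.
\end{align}

Next we bound the growth of the length by the dissipation, as is done for area in \cite{S2}. By (\ref{stretch}), Lemma \ref{monotone} and (\ref{decay}),
\begin{align*}
0\leq\frac{d}{dt}L=\int\sigma_+\,ds\leq C\int\left(\brs{X'}^2+\brs{X}^4\right)ds\leq C\nm{X}\mathcal D^{1/2}\leq CL^2\mathcal D.
\end{align*}
Dividing by $L^2$ and integrating in time gives
\begin{align*}
\frac1{L(t)}\geq\frac1{L(0)}-CJ(0)\geq\frac{1-C\epsilon}{L(0)}.
\end{align*}
Choose $\epsilon$ so that $C\epsilon\leq\frac12$. Then $L(0)\leq L(t)\leq2L(0)$ for all $t$, and (\ref{decay}) yields
\begin{align*}
J(t)\leq J(0)\,e^{-ct/L(0)^4}.
\end{align*}

By Theorems \ref{existence} and \ref{smoothing}, all derivatives of $\Rm$, and hence of $X$, are uniformly bounded for $t\geq1$. Interpolating with the decay of $J$, we see that every derivative of $X$ decays exponentially. Each tensor $\nabla^m\Rm$ is a polynomial without constant term in $X$ and its derivatives, so it decays exponentially too. The same is then true of $\partial_tg$ and its covariant derivatives. Thus $g(t)$ converges exponentially in $C^\infty$ to a Riemannian metric, and this metric is flat.
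\end{proof}

\section{Further Questions}

Theorem \ref{singularities} leaves two kinds of collapse to be understood. The model for the ray is a solid torus, and the first test case is that of $T^2$-invariant metrics on $S^3$. There $J$ diverges at the two singular orbits, so another quantity is needed. For collapse along a single circle, one would like a dissipated integral over the two-dimensional orbit space which is not weighted by the length of the circle.

The long time behavior of the solutions in Theorem \ref{existence} is also open for large initial data. The bound $\brs{\Rm}\leq Ct^{-1/2}$ allows one to take limits of the rescaled metrics $t^{-1/2}g(t)$ on the universal cover. Are these limits always flat, Nil or Sol?

\begin{thebibliography}{99}

\bibitem{Bour} V. Bour, \emph{Fourth order curvature flows and geometric applications}, arXiv:1012.0342.

\bibitem{CFG} J. Cheeger, K. Fukaya and M. Gromov, \emph{Nilpotent structures and invariant metrics on collapsed manifolds}, J. Amer. Math. Soc. 5 (1992).

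\bibitem{Ham} R. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry, Vol. II, International Press, 1995.

\bibitem{JM} A. J\"ungel and D. Matthes, \emph{An algorithmic construction of entropies in higher-order nonlinear PDEs}, Nonlinearity 19 (2006).

\bibitem{Kot} B. Kotschwar, \emph{An energy approach to uniqueness for higher-order geometric flows}, J. Geom. Anal. 26 (2016).

\bibitem{Laug} R. Laugesen, \emph{New dissipated energies for the thin fluid film equation}, Commun. Pure Appl. Anal. 4 (2005).

\bibitem{Lott} J. Lott, \emph{Dimensional reduction and the long-time behavior of Ricci flow}, Comment. Math. Helv. 85 (2010).

\bibitem{LS} J. Lott and N. Sesum, \emph{Ricci flow on three-dimensional manifolds with symmetry}, Comment. Math. Helv. 89 (2014).

\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

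\bibitem{S1} J. Streets, \emph{The gradient flow of $\int_M\brs{\Rm}^2$}, J. Geom. Anal. 18 (2008).

\bibitem{S2} J. Streets, \emph{The gradient flow of the $L^2$ curvature energy on surfaces}, Int. Math. Res. Not. (2011).

\bibitem{S3} J. Streets, \emph{The long time behavior of fourth order curvature flows}, Calc. Var. Partial Differential Equations 46 (2013).

\bibitem{S4} J. Streets, \emph{Collapsing in the $L^2$ curvature flow}, Comm. Partial Differential Equations 38 (2013), arXiv:1201.1266.

\end{thebibliography}

\end{document}
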